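\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A seven color theorem for unit distances\\ on complete surfaces
\footnote{{\it Keywords\,}: Hadwiger--Nelson problem, forbidden interval of distances,
closed cover, map-type coloring, sphere, Riemannian surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
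\maketitle

\begin{abstract}
Thomassen's theorem says that a tiling of a large surface needs seven colors if the tiles
have diameter below $1$ and tiles of the same color are more than $1$ apart.
We show that seven colors are already needed if the color classes are closed sets omitting
the distance $1$. This was known for normed planes, but it is new for large round spheres.
We prove it on every complete Riemannian surface of injectivity radius greater than $1$,
apart from spheres and projective planes of bounded diameter. It follows from a lower bound
on the number of degenerate vertices in an arbitrary six-colored map.
\end{abstract}

\section{Introduction}

A set \emph{omits} the distance $1$ if no two of its points are at distance $1$.
The Hadwiger--Nelson problem asks how many such sets are needed to cover the plane.
The lower bound was raised to five by de Grey \cite{dG} and recently to six \cite{O},
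and a hexagonal tiling shows that seven suffice.
The bound seven has been reached only under additional assumptions.
Thomassen \cite{Th} proved it, on a wide class of large surfaces, for \emph{nice} tilings:
every tile has diameter less than $1$, and two tiles of the same color are at distance
greater than $1$.

Niceness combines two restrictions, see \cite{Ag,Si}. The first is that the distance $1$
is avoided with room to spare. The second excludes \emph{Siamese} tiles, that is,
two tiles of the same color whose union has diameter less than $1$.
Thomassen's argument depends on the second restriction, which bounds the number
of neighbors of a tile. If only the first is kept, one arrives at colorings with a
forbidden interval of distances $[1-\eps,1+\eps]$, or more generally at covers by closed
sets omitting the distance $1$.

Exoo conjectured that the plane needs seven colors for every forbidden interval.
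Voronov \cite{V} proved this, for all norms. As he points out, his method extends to
settings where a unit circle cannot be covered by six arcs of diameter less than $1$.
On a round sphere such a cover exists, however large the radius. Voronov asked whether
the lower bound for nice colorings of spheres remains valid for a forbidden interval.

Here we prove the bound seven for spheres, and in fact without any assumption on
the curvature.

\begin{theorem}\label{thm:main}
Let $M$ be a complete connected Riemannian surface with injectivity radius greater than $1$.
Suppose that $M$ is covered by six closed sets, each of which omits the distance $1$.
Then $M$ is homeomorphic to the sphere or to the projective plane, and $\diam M\le 240$.
\end{theorem}

For round spheres in $\R^3$ we obtain that seven sets are needed whenever the radius is at
least $10$, see Corollary \ref{cor:sphere}.
The hexagonal tiling shows that six cannot be replaced by seven in the theorem.
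Both exceptional surfaces occur. Indeed, project a regular dodecahedron onto a sphere and give
opposite faces the same color. The six resulting sets omit all angular distances strictly
between $\arccos\frac13$ and $\pi-\arccos\frac13$ (see \cite{Ma,Si}), and they descend to the
projective plane. The assumption on the injectivity radius cannot be dropped either,
since three sets suffice for a thin flat cylinder.

We deduce Theorem \ref{thm:main} from a result on maps in which neither of the two
restrictions is imposed. Call a point of a map \emph{critical} if at least four colors meet
there, and two of them also meet at some point at distance exactly $1$ from it.
Precise definitions are given in Section \ref{sec:notation}.

\begin{theorem}\label{thm:maps}
Let $M$ be a complete simply connected Riemannian surface with injectivity radius greater
than $1$. Suppose that $M$ carries a proper six-colored map with $q<\infty$ critical points.
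Then $M$ is homeomorphic to the sphere and is covered by at most $40+41q$ closed balls of
radius $3$.
\end{theorem}

Woodall \cite{Wo} and Townsend \cite{To} showed that maps in the Euclidean plane need six
colors. Sokolov and Voronov \cite{SV} raised this to seven for polygonal maps, and for maps
whose boundary curves meet unit circles in finite sets and which have no three-colored vertex
of degree greater than $3$. Theorem \ref{thm:maps} allows arbitrary boundary curves and
degrees. It shows that a six-colored map of the Euclidean or hyperbolic plane must have
infinitely many critical points, and that on a large round sphere their number must be
at least a fixed multiple of the area.

Two questions are left open. We do not exclude maps with many critical points, so
we do not determine the chromatic number of the plane, even for maps. Moreover,
\'Agoston \cite{Ag} has shown that nice tilings of large spheres need eight colors.
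Our result thus reduces Voronov's question to deciding whether seven colors can suffice.
For the single forbidden distance, a seven-coloring of large spheres is given in \cite{Si}.

The proof splits the six colors into two triples. In Section \ref{sec:cells} we replace the
map by a decomposition into small cells, and show that two walkers who start together and
always see the same color remain at distance at most about $1$.
In Section \ref{sec:walks} we conclude that a three-colored loop can surround a distant point
only if its colors wind around the three-cycle a nonzero number of times.
In Section \ref{sec:triple} we study points where three colors meet. Such a point is enclosed
by the other three colors. In the absence of critical points, it is then the center of a nest of
rings, colored alternately with the two triples, and two such nests cannot merge.
This bounds the number of well-separated triple points, and the theorems follow in
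Section \ref{sec:proof}.

The use of the unit circle around a triple point goes back to \cite{Wo,To}, and the index of
a three-colored curve is taken from \cite{V,SV}. Lemma \ref{lem:mountain} rests on a discrete
form of the classical mountain climbing theorem, see \cite{Wh}. The argument with nested rings
is analogous to Reeb stability for foliations.

\section{Notation and definitions}\label{sec:notation}

Surfaces are connected and have no boundary, except for the subsurfaces that we
construct. We denote by $d$ the Riemannian distance on a complete surface $M$, by
$\cB(x,r)$ the closed ball, and by $\rho$ the injectivity radius of $M$.
Closed balls are compact. For $0<r<\rho$, the ball $\cB(x,r)$ is a smoothly embedded disk,
and so
\begin{equation}\label{eq:complement}
M\setminus \cB(x,r)\quad\textrm{is connected}.
\end{equation}
Two points at distance less than $\rho$ are joined by a unique shortest geodesic,
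which depends continuously on them. We call it the \emph{segment} between the points.

\begin{definition}
A \emph{six-colored map} on $M$ is a locally finite topological triangulation in which
each triangle has one of the colors $1,\ldots,6$. The map is \emph{proper} if $d(x,y)\neq 1$
whenever $x$ and $y$ are interior points of triangles of the same color.

Let $A_i$ be the union of the closed triangles of color $i$. The color $i$ \emph{occurs}
at the points of $A_i$. A point $v$ is \emph{critical} if at least four colors occur at $v$,
and there are colors $i\neq j$ and a point $y$ with
\[
v,y\in A_i\cap A_j\quad\textrm{and}\quad d(v,y)=1.
\]
\end{definition}

The edges are arbitrary Jordan arcs, and no condition is imposed on their points.
Adjacent triangles may have the same color, so maps with more general regions are included
by subdividing the regions. Critical points are necessarily vertices. Subdividing a map
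preserves properness and does not change the critical points.
The \emph{star} of a vertex is the union of the closed triangles containing it.

We will use the Steinhaus chessboard theorem, see \cite{KST}: if some squares of a rectangular
board are marked, then a king can pass from the bottom row to the top row through marked
squares, or a rook can pass from the left column to the right column through unmarked squares.

\medskip
\textbf{Standing assumptions:} In Sections \ref{sec:cells} to \ref{sec:triple},
$M$ is complete and simply connected with $\rho>1$, and carries a proper six-colored map with
$q<\infty$ critical points. Thus $M$ is homeomorphic to the plane or to the sphere.
We fix $0<\eta<1/100$ with $1+4\eta<\rho$, and we write $r:=1+2\eta$.
After a subdivision, every star has diameter less than $\eta$.

\section{Close triangles and cells}\label{sec:cells}

Let $S$ and $T$ be triangles of the same color. The product of their interiors is connected
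and $d\ne1$ on it. Hence either $d<1$ on this product, in which case we call $S$ and $T$
\emph{close}, or $d>1$ on it. Accordingly, $d\le 1$ or $d\ge1$ on $S\times T$.
Every triangle is close to itself. Closeness is symmetric, but it need not be transitive.

\begin{lemma}\label{lem:triangles}
Let $S$ and $T$ be close triangles.
\begin{enumerate}[(a)]
\item If a triangle $S'$ meets $S$ and has the same color, then $S'$ is close to $T$.
\item If $S'$ shares an edge with $S$, $T'$ shares an edge with $T$, and $S'$ and $T'$ have
the same color, then $S'$ is close to $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then a point of $S\cap S'$ is at distance exactly $1$ from every point of $T$.
This is impossible, since a circle of radius $1$ has empty interior.

If (b) fails, then $d=1$ on $e\times f$, where $e$ and $f$ are the two shared edges.
In particular $f$ lies in a circle of radius $1$, and so it is a smooth arc.
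Fix an interior point $y$ of this arc. For every $x\in e$, the circle of radius $1$ about $x$
contains $f$, so by the Gauss lemma the segment from $y$ to $x$ is perpendicular to $f$.
There are only two such segments of length $1$, whereas $e$ is infinite.
\end{proof}

Next we cut off the corners of the triangles. For a vertex $v$, let $\Delta_v$ be the set of
points whose barycentric coordinate at $v$ is at least $2/3$. These sets are disjoint closed
disks, and what remains of each triangle is, after taking the closure, a hexagon.
We call the disks and the hexagons \emph{cells}. Exactly three cells meet at each corner, and two
distinct cells that meet have a common side. Consequently every union of cells is a subsurface
of $M$, possibly with boundary.

A hexagon receives the color of its triangle. The disks are treated as follows.
\begin{itemize}
\item If $v$ is critical, then $\Delta_v$ is left \emph{uncolored}.
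\item If at least four colors occur at $v$ but $v$ is not critical, then $\Delta_v$ receives
any one of these colors.
\item If at most three colors occur at $v$, then $\Delta_v$ receives one of them that borders
on each of the others along an edge ending at $v$.
\end{itemize}
The last choice is possible because the colors at $v$ form a connected graph under this
bordering relation, and a connected graph on at most three vertices has a vertex adjacent
to all the others.

To each colored cell $C$ we assign a triangle $T(C)$ of the same color. For a hexagon it is the
triangle containing it, and for $\Delta_v$ it is any triangle of that color containing $v$.
Two cells $C,D$ of the same color are \emph{close} if $T(C)$ and $T(D)$ are close.
Since $C\cup T(C)$ lies in a star, for all $x\in C$ and $y\in D$ we have
\begin{equation}\label{eq:close}
d(x,y)\le 1+2\eta\ \ \textrm{if $C,D$ are close},\qquad
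d(x,y)\ge 1-2\eta\ \ \textrm{otherwise}.
\end{equation}

Two colored cells are \emph{joined} if they meet, or if they have the same color and meet
a common uncolored disk. In particular, a colored cell is joined to itself.
If $C$ and $C'$ are joined, then $T(C)$ and $T(C')$ have a common vertex whose star contains
$C\cup C'$.

\begin{proposition}\label{prop:parallel}
Let $C$ be joined to $C'$ and let $D$ be joined to $D'$. If $C$ and $D$ are close, and $C'$
and $D'$ have the same color, then $C'$ and $D'$ are close.
\end{proposition}

\begin{proof}
Let $i$ be the color of $C,D$ and let $j$ be the color of $C',D'$. If $i=j$, apply
Lemma \ref{lem:triangles}(a) twice.

Suppose that $i\ne j$ and that $C',D'$ are not close. Then $C$ meets $C'$. Let $v$ be a common
vertex of $T(C)$ and $T(C')$, chosen so that if one of $C,C'$ is a disk, then this disk is
$\Delta_v$. Choose a vertex $y$ for $D,D'$ in the same way. The triangles of color $i$ give
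$d(v,y)\le1$, and those of color $j$ give $d(v,y)\ge 1$. Thus $d(v,y)=1$, and
$v,y\in A_i\cap A_j$.

We claim that there are triangles $S,S'$ of colors $i,j$ that contain $v$ and share an edge.
If $C$ and $C'$ are hexagons, take $T(C)$ and $T(C')$. Otherwise $\Delta_v$ has color $i$
or $j$, so $v$ is not critical. In view of the point $y$, at most three colors occur at $v$.
The claim now follows from the choice of the color of $\Delta_v$.

Similarly there are triangles $T,T'$ of colors $i,j$ that contain $y$ and share an edge.
By part (a) of Lemma \ref{lem:triangles}, $S$ and $T$ are close. By part (b), so are $S'$ and
$T'$. By part (a) again, so are $T(C')$ and $T(D')$, a contradiction.
\end{proof}

\section{Walks in three colors}\label{sec:walks}

In this section $\sigma$ is a set of three colors, which we identify with $\Z/3\Z$.

A \emph{$\sigma$-walk} is a sequence $C_0,\ldots,C_p$ of cells with colors in $\sigma$ in which
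consecutive cells are joined. It is \emph{closed} if $C_p=C_0$.
A \emph{height function} of the walk is a sequence of integers $h(0),\ldots,h(p)$ such that
$h(k)$ is congruent modulo $3$ to the color of $C_k$, and $|h(k)-h(k-1)|\le1$.
It exists and is unique up to adding a multiple of $3$.
The \emph{index} of the walk is $h(p)-h(0)$.

Fix a point $z_C$ in each cell $C$. The \emph{trace} of the walk is the curve that passes through
$z_{C_0},\ldots,z_{C_p}$ along segments. Each of these segments has length less than $\eta$.

\begin{lemma}\label{lem:mountain}
Let $C_0,\ldots,C_p$ and $D_0,\ldots,D_{p'}$ be $\sigma$-walks with $C_0=D_0$.
Suppose that they have height functions $h$ and $h'$ which both start at $a$, end at $b$, and
take values in $[a,b]$. Then there is a sequence of pairs $(k,l)$ leading from $(0,0)$ to
$(p,p')$, in which each coordinate changes by at most $1$ at each step, such that $C_k$ is close
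to $D_l$ for every pair in the sequence.
\end{lemma}

\begin{proof}
Put $h(-1)=h'(-1):=a-1$ and $h(p+1)=h'(p'+1):=b+1$. On the board
\[
\{-1,\ldots,p+1\}\times\{-1,\ldots,p'+1\},
\]
mark the squares $(k,l)$ with $h(k)=h'(l)$. The integer $h(k)-h'(l)$ is nonpositive in the
left column and nonnegative in the right column, and it changes by at most $1$ between squares
with a common side. Thus a rook cannot cross from left to right through unmarked squares.
By the chessboard theorem, a king can pass from bottom to top through marked squares.

The only marked squares on the rim of the board are $(-1,-1)$ and $(p+1,p'+1)$.
Deleting these from a shortest path of the king, we get a path from $(0,0)$ to $(p,p')$ that
avoids the rim. Along it, $C_k$ and $D_l$ have the same color. They are close at the start, and
they remain close by Proposition \ref{prop:parallel}.
\end{proof}

\begin{proposition}\label{prop:index}
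Let $W$ be a closed $\sigma$-walk.
\begin{enumerate}[(a)]
\item Suppose that $W$ has index zero, and that every point of a set $U\subset M$ is at distance
greater than $2/3$ from every cell of $W$. Then the trace of $W$ is contractible in $M\setminus U$.
\item Suppose that $W$ has nonzero index. Then every cell that can be reached from $W$ by a
$\sigma$-walk is close to a cell of $W$. In particular, the union of these cells is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The height is well defined on $W$ regarded as a cyclic sequence. Cut $W$ at a position of
minimal height and at a position of maximal height. This gives two walks from the first position
to the second, to which Lemma \ref{lem:mountain} applies.

Following the sequence of pairs from the lemma, we obtain curves $x(t)$ and $y(t)$ that move
along the traces of the two walks, from their common initial point to their common final point.
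They may backtrack, but each is homotopic to the corresponding trace within that trace, with
end points fixed. By \eqref{eq:close},
\[
d(x(t),y(t))\le 1+4\eta<\rho\quad\textrm{for all }t.
\]
Hence the segments from $x(t)$ to $y(t)$ form a homotopy between the two curves, with end
points fixed. Each point of such a segment is within $\frac12+2\eta$ of $x(t)$ or $y(t)$, and so
within $\frac12+3\eta<\frac23$ of a cell of $W$. Thus the homotopy avoids $U$.

(b) We can assume that the index is positive. Let $V$ be a $\sigma$-walk from the initial cell
of $W$ to a cell $C$. Consider the concatenations
\[
W^N V V^{-1} W^N\quad\textrm{and}\quad W^N W^N,
\]
with height functions that start at the same value. These agree on the initial blocks $W^N$,
and also on the final blocks. For large $N$, both height functions attain their minimum at the
same position in the initial block, and their maximum at the same position in the final block.
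Apply Lemma \ref{lem:mountain} to the parts of the two walks between these positions.
The resulting sequence visits every position of the first part, and so $C$ is close to a
cell of $W$. Boundedness follows from \eqref{eq:close}.
\end{proof}

\section{Triple points}\label{sec:triple}

A \emph{triple point} is a point where three colored cells of three different colors meet.
The set of these colors is its \emph{type}. We first show that, away from the critical points,
triple points cannot be avoided.

\begin{lemma}\label{lem:existence}
Let $x\in M$, and suppose that there is $o\in M$ with $d(x,o)>3r$. Then $\cB(x,r+\eta)$ contains
a triple point or a critical point.
\end{lemma}

\begin{proof}
For this proof, give the uncolored disks a seventh color. It suffices to find a point of
$\cB(x,r)$ where cells of three different colors meet.
By a \emph{country} we mean a component of the union of the cells of one color.
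A country of the seventh color is a single disk. In any other country, all cells are close to each
other by Proposition \ref{prop:parallel}. Hence every country is a compact subsurface of diameter
at most $r$.

Let $R$ be a country that meets $\cB(x,r)$, and that contains $x$ or separates $x$ from $o$.
For instance, $R$ can be a country containing $x$. Note that $R\subset\cB(x,2r)$.
Let $O$ be the component of $M\setminus R$ containing $o$, so that $x\notin O$.
Since $M$ is simply connected, $\Gamma:=\partial O$ is a single boundary circle of $R$.
For $z\in\Gamma$, the ball $\cB(z,r)$ contains $R$ but not $o$. By \eqref{eq:complement} its
complement lies in $O$, and therefore $x\in\cB(z,r)$. Thus $\Gamma\subset\cB(x,r)$.

If three colors meet at a point of $\Gamma$, we are done. Otherwise the cells bordering $\Gamma$
from the side of $O$ all have the same color, and so they lie in one country $R'\supset\Gamma$.
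This country again has the properties required of $R$, and the component of $M\setminus R'$
containing $o$ is strictly smaller than $O$. Only finitely many countries meet $\cB(x,r)$, so
the process ends.
\end{proof}

In the opposite direction, there can be only few well-separated triple points of each type.

\begin{proposition}\label{prop:count}
Let $U$ be a finite set of triple points of the same type, with pairwise distances greater
than $7/4$. Then $\#U\le 2+2q$ if $M$ is a sphere, and $\#U\le 1+3q$ if $M$ is a plane.
\end{proposition}

\begin{proof}
We can assume that $\#U\ge2$. Let $\tau$ be the common type, and let $\sigma$ consist of the other
three colors. Call a cell \emph{black} if its color is in $\tau$ or if it meets $\cB(u,2/3)$ for some
$u\in U$. Call all other cells \emph{white}. Thus a white cell is uncolored or has its color in
$\sigma$.

A \emph{region} is a component of the union of the black cells, or of the union of the white cells.
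The regions are subsurfaces. They are separated by a locally finite family of disjoint circles and
properly embedded lines. For $u\in U$, let $K_u$ be the black region containing $\cB(u,2/3)$.
Every other region is at distance greater than $2/3$ from $U$, and the colors of its colored
cells lie all in $\tau$ or all in $\sigma$.

\textbf{Step 1.} We show that
\begin{equation}\label{eq:confined}
K_u\subset \cB(u,r)\quad\textrm{for every }u\in U.
\end{equation}
Let $\mathcal I$ consist of the cells that meet $\cB(u,2/3)$, and of the cells that are close to one
of the three cells at $u$. By \eqref{eq:close}, all these lie in $\cB(u,r)$. It suffices to show that
a black cell $C'$ meeting a cell $C\in\mathcal I$ belongs to $\mathcal I$.

Since $r+\eta+\frac23<\frac74$, the cell $C'$ does not meet $\cB(u',2/3)$ for any other $u'\in U$.
Hence we can assume that its color is in $\tau$. Let $D'$ be the cell at $u$ of this color.
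If $C$ is close to a cell $D$ at $u$, then $C'$ is close to $D'$ by
Proposition \ref{prop:parallel}, because $D$ meets $D'$. If instead $C$ meets $\cB(u,2/3)$, then
$C'$ has a point at distance at most $\frac23+\eta<1-2\eta$ from $u$, and so $C'$ is close to $D'$
by \eqref{eq:close}. This proves \eqref{eq:confined}.

\textbf{Step 2.} If $M$ is a plane, let $P:=M$ and $U':=U$. If $M$ is a sphere, fix $u_0\in U$
and let $P:=M\setminus\{u_0\}$ and $U':=U\setminus\{u_0\}$. In both cases $P$ is a topological
plane. For the rest of the proof, \emph{bounded} means contained in a compact subset of $P$.
In the spherical case, $K_{u_0}$ is then the only unbounded region.

A \emph{hole} of a region $K$ is a bounded component of $P\setminus K$. Each hole is the inside of a
boundary circle of $K$. Let $n(K)$ be the number of holes of $K$ that meet $U'$, and let $m(K)$ be
the number of uncolored disks in $K$. We claim that
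\begin{equation}\label{eq:holes}
n(K)\le 1+2m(K)\quad\textrm{for every region }K.
\end{equation}
By \eqref{eq:confined} and \eqref{eq:complement}, we have $n(K_u)=0$ for $u\in U'$, and
$n(K_{u_0})=1$ in the spherical case.

Let $K$ be any other region, and suppose that $n:=n(K)\ge1$. Let $G$ be the graph whose vertices
are the colored cells of $K$, two of them being adjacent if they are joined.
Consider an uncolored disk in $K$. Its neighbors in $K$ are hexagons of at most three colors, and
those of equal color are joined. So we can make these neighbors span a connected subgraph by adding
at most two edges between them. Doing this for every uncolored disk in $K$, we obtain a connected
graph $G^+$ with $e\le 2m(K)$ added edges.

Map $G^+$ into $M\setminus U$ by sending each vertex $C$ to $z_C$ and each edge to a segment.
Choose a point of $U'$ in each of the $n$ holes. The winding numbers in $P$ about these points
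define a homomorphism
\[
w\colon H_1(G^+;\Z)\to\Z^n.
\]
This homomorphism is surjective. Indeed, the boundary circle of one of the holes winds once about
the point chosen in that hole, and does not wind about the others. The circle runs along a cyclic
sequence of cells of $K$ in which consecutive cells meet. Replace each uncolored disk in this
sequence by a path in $G^+$ through its neighbors. We get a closed path in $G^+$ whose image,
suitably parametrized, stays within $2\eta$ of the circle. It therefore has the same winding numbers.

On the other hand, let $G_0$ be a component of $G$. Each class in $H_1(G_0;\Z)$ is represented by a
closed walk in a fixed set of three colors, and the index is a homomorphism
$H_1(G_0;\Z)\to\Z$. By Proposition \ref{prop:index}(a), $w$ vanishes on its kernel.
Hence $w(H_1(G_0;\Z))$ has rank at most $1$. If $G$ has $c$ components, then $c\le e+1$, and
$H_1(G^+;\Z)/H_1(G;\Z)$ has rank $e-c+1$. It follows that
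\[
n\le c+(e-c+1)\le 1+2m(K),
\]
which proves \eqref{eq:holes}.

Note also that if $m(K)=0$, then $G=G^+$ is connected and contains a closed walk on which $w$ does not
vanish. By Proposition \ref{prop:index}(a) this walk has nonzero index, and then $K$ is compact by
Proposition \ref{prop:index}(b). Thus, when $M$ is a plane,
\begin{equation}\label{eq:unbounded}
m(K)\ge1\quad\textrm{for every unbounded region $K$ with }n(K)\ge1.
\end{equation}

\textbf{Step 3.} A bounded region has exactly one outer boundary circle. Call the region on the
other side of this circle its \emph{parent}. Then the children of a region correspond bijectively
to its holes. The closure of a hole contains only finitely many regions, and these are the
corresponding child and its descendants.

Let $\mathcal F$ be the forest formed by the regions $K_u$, $u\in U'$, and all their ancestors.
A region $K\in\mathcal F$ has exactly $n(K)$ children in $\mathcal F$. The leaves of $\mathcal F$ are
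therefore the regions $K_u$, $u\in U'$, which are distinct by \eqref{eq:confined}.
In each tree of $\mathcal F$, the number of leaves equals $1+\sum(n(K)-1)$, where the sum is over the
regions of the tree that are not leaves. Denoting the number of trees by $t$, we get from
\eqref{eq:holes} that
\[
\#U'\le t+2\sum_{K}m(K)\le t+2q.
\]

If $M$ is a sphere, then there are finitely many regions, and every chain of ancestors ends at
$K_{u_0}$. Hence $t=1$ and $\#U\le 2+2q$.

Let $M$ be a plane. A tree with a root has an unbounded region as its root, so by
\eqref{eq:unbounded} there are at most $q$ such trees. Suppose that some $K_u$ has infinitely many
ancestors. Their outer boundary circles are disjoint and enclose $u$. Given $u'\in U$, only finitely
many of these circles meet a fixed path from $u$ to $u'$, and so one of them encloses $u'$.
Thus $K_{u'}$ lies in the same tree as $K_u$, and $t=1$. In either case $t\le 1+q$, and
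$\#U\le 1+3q$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
If $M$ is a single closed ball of radius $3$, then it is compact and there is nothing more to prove.
Otherwise the function $x\mapsto\sup_{y\in M}d(x,y)$ exceeds $3$ everywhere. It is either identically
infinite or continuous on a compact space. Hence we can choose $\eta$ in the standing assumptions so
small that Lemma \ref{lem:existence} applies at every point of $M$.

For each of the $\binom63=20$ types, choose a maximal set of triple points of that type with pairwise
distances greater than $7/4$. By Proposition \ref{prop:count} these sets are finite.
Let $E$ be their union together with the critical points. By Lemma \ref{lem:existence} and
maximality, every point of $M$ is within
\[
r+\eta+\tfrac74<3
\]
of $E$. Thus $M$ is compact, and so it is a sphere. Proposition \ref{prop:count} now gives
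\[
\#E\le 20(2+2q)+q=40+41q.\qedhere
\]
\end{proof}

To pass from closed sets to maps we use a standard discretization.

\begin{lemma}\label{lem:discretization}
Suppose that a complete surface $M$ is covered by closed sets $F_1,\ldots,F_6$ that omit the
distance $1$. Then $M$ carries a proper six-colored map without critical points.
\end{lemma}

\begin{proof}
On each compact subset of $\bigcup_i F_i\times F_i$, the function $|d-1|$ has a positive minimum.
Since closed balls are compact, there is a continuous function $\eps\colon M\to(0,\frac12)$ such that
\[
|d(x,y)-1|>\eps(x)+\eps(y)\quad\textrm{whenever $x,y$ lie in the same set }F_i.
\]
Triangulate $M$ so finely that $\diam T<\eps(x)$ for every triangle $T$ and every $x\in T$.
Give each triangle a color $i$ for which it meets $F_i$. Then each of the sets $A_i$ omits the
distance $1$, so the map is proper and has no critical points.
\end{proof}

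\begin{proof}[Proof of Theorem \ref{thm:main}]
The universal cover $\widetilde M$ is complete and has injectivity radius greater than $1$.
Two points at distance $1$ in $\widetilde M$ project to points at distance $1$ in $M$, because
geodesics of length $1$ in $M$ are minimizing. So the preimages of the six sets are closed, cover
$\widetilde M$, and omit the distance $1$.

By Lemma \ref{lem:discretization} and Theorem \ref{thm:maps}, $\widetilde M$ is a sphere covered by
$40$ closed balls of radius $3$. A minimizing geodesic meets each of these balls in a set of length at
most $6$. Hence $\diam M\le\diam\widetilde M\le240$, and $M$ is a sphere or a projective plane.
\end{proof}

Finally we record the explicit bounds for round spheres.

\begin{corollary}\label{cor:sphere}
Let $S_R\subset\R^3$ be a round sphere of radius $R\ge10$.
\begin{enumerate}[(a)]
\item With respect to either the intrinsic or the Euclidean distance, $S_R$ cannot be covered by six
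closed sets omitting the distance $1$. In particular, for every $\eps>0$, an arbitrary coloring of
$S_R$ with the forbidden interval $[1-\eps,1+\eps]$ uses at least seven colors.
\item With respect to the intrinsic distance, every proper six-colored map on $S_R$ has at least
$R^2/93-1$ critical points.
\end{enumerate}
\end{corollary}

\begin{proof}
An intrinsic ball of radius $3$ occupies the fraction $\sin^2(3/(2R))\le 9/(4R^2)$ of the area of
$S_R$. Thus Theorem \ref{thm:maps} gives
\[
40+41q\ge \frac{4R^2}{9}
\]
for every proper six-colored map. This implies (b). It also shows that $q=0$ is impossible when
$R^2>90$, which by Lemma \ref{lem:discretization} gives the first claim of (a) for the intrinsic
distance.

Euclidean distance $1$ corresponds to the angle $\delta=2\arcsin(1/(2R))$, and hence to intrinsic
distance $1$ on a sphere of radius $1/\delta>9.9$. Since $9.9^2>90$, the same conclusion holds.
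For the last claim of (a), take the closures of the color classes.
\end{proof}

\end{document}
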